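\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Maps}{\operatorname{Maps}^\circ}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\vspace{.1in}}
\newcommand{\head}[1]{\vspace{.1in}\noindent{\bf #1}}

\begin{document}

\title{Maps from Curves to Pointy Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
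\maketitle

\section{Introduction}

Let $C$ be a smooth curve over a field $k$, and let $\cY$ be an
algebraic stack, locally of finite type over $k$. Following Drinfeld
[Dr], we call $\cY$ {\it pointy} if it contains $\Spec k$ as a dense
open substack. Let $\cY'$ be the reduced complement of this point.
For a $k$-scheme $T$, let $\Maps(C,\cY)(T)$ be the groupoid of maps
$f: C\times T\to\cY$ such that $f^{-1}(\cY')$ is finite over $T$.
The {\it degree} of a geometric point $f$ is the length of
$f^{-1}(\cY')$. Our main result is as follows.

\begin{thm}\label{main}
Let $\cY$ be a pointy stack with separated diagonal.

(i) The functor $\Maps(C,\cY)$ is representable by an algebraic space
locally of finite type over $k$.

(ii) If $\cY$ is quasi-compact, then for every $d$ the maps of degree
at most $d$ form an open subspace of finite type.
\end{thm}

Part (i) is a conjecture of Drinfeld [Dr, Conjecture 4.2.3]. One
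cannot ask for a scheme here: the space need not even be
quasi-separated (see Example 2 in Section 5).

We prove a relative statement, which allows singular curves and
arbitrary diagonals. Let $S$ be a Noetherian scheme. Let $C\to S$ be
flat and quasi-projective, with Cohen--Macaulay fibers of pure
dimension one. Let $\cX\to C$ be an algebraic stack locally of finite
type. Let $\cU\subset\cX$ be an open substack such that $\cU\to C$ is
an open immersion, whose reduced complement $F\subset C$ is finite
over $S$. Write $\cX'$ for the reduced complement of $\cU$ in $\cX$.

The {\it support} of a $C$-morphism $f:C_T\to\cX$ is the closed
subscheme $|f|=f^{-1}(\cX')$. Let $M(T)$ be the groupoid of all $f$
whose support is finite over $T$. For a geometric point $f$ of $M$, let
$\deg f$ be the sum of the Hilbert--Samuel multiplicities of the ideal
of $|f|$ at the points of $|f|$. On a smooth curve this is the length
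of $|f|$.

\begin{thm}\label{rel}
(i) $M$ is an algebraic stack, locally of finite type over $S$.

(ii) If the diagonal of $\cX\to C$ is separated, then $M$ is an
algebraic space.

(iii) If $\cX$ is quasi-compact, then for every $d$ the points of
degree at most $d$ lie in a quasi-compact open substack of $M$.
\end{thm}

Theorem \ref{main} is the case $S=\Spec k$, $\cX=\cY\times C$. For its
part (ii), note that the length of $|f|$ is upper semicontinuous.

The first spaces of this kind were the Zastava spaces of Finkelberg and
Mirkovi\'c [FM]. They and their generalizations serve as
finite-dimensional models for the singularities of arc spaces (see
[BNS], [SW]). Formal models exist at the non-degenerate arcs of any
variety, by Grinberg and Kazhdan [GK] over $\mathbb C$ and by Drinfeld
[Dr] over any field. Drinfeld also describes $\Maps(\A^1,\cY)$ when
$\cY$ is the quotient of a complete intersection by one of his Newton
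groupoids.

The strongest earlier general result that we know is due to Hall and
Rydh [HR, Theorem 1.2]. It says that $\Hom(V,\cY)$ is an algebraic
stack locally of finite type when $V$ is proper, and $\cY$ is
quasi-separated with affine stabilizers. Applied to a projective
completion of $C$, it gives Theorem \ref{main}(i) under these two extra
hypotheses; see [BV] for a recent use with pointy stacks. It does not
address part (ii). The first hypothesis can fail, as Example 2 shows.
When it holds, we show that the second is automatic, which gives a
result for sources of any dimension.

\begin{thm}\label{stab}
A pointy stack $\cY$ with quasi-compact and separated diagonal has
affine stabilizers. Consequently, $\Hom(V,\cY)$ is an algebraic stack
locally of finite type for every proper $k$-scheme $V$.
\end{thm}

The proof of Theorem \ref{rel} constructs an explicit smooth atlas, and
uses neither Artin's criteria nor Tannaka duality. It relies on two
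earlier techniques. The first, from [GK, Section 3], makes a generic
projection of an arc polynomial by moving the arc along vector fields.
We take the vector fields along the fibers of an atlas of $\cX$, so
that the isomorphism class of the arc in $\cX$ is unchanged. The
second, from [Dr, Sections 2 and 3], treats the divisor of a Jacobian
as an unknown. Our charts are variants of the scheme called $Z_3$
there.

Section 2 contains two lemmas about henselian neighborhoods of
divisors. We prove Theorem \ref{rel} in Section 3 and Theorem
\ref{stab} in Section 4. Section 5 gives three examples.

\head{Conventions.} Algebraic stacks and spaces are as in [St], with
no implicit separation hypotheses. We use the following properties of
the henselization of an affine scheme along a closed subscheme $D$. It
depends only on the set $D$, it does not change on passing to an affine
neighborhood of $D$, and it commutes with passing to closed subschemes
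of the ambient scheme. If $\gamma$ is a point of a scheme and $w$ is a
function, we write $w(\gamma)$ for $\gamma^*w$.

\section{Henselian Neighborhoods of Divisors}

Both lemmas of this section are standard in substance. The first is a
form of the Newton lemma of Tougeron [To] and Elkik [El].

\begin{lemma}\label{newton}
Let $(R,qR)$ be a henselian pair, with $q$ a non-zero-divisor. Let $W$
be an affine $R$-scheme, and let $\tau:W\to\A^n_R$ be an \'etale map
such that $\tau^{-1}(0)$ is a section $w_0\in W(R)$. Let
$\psi:W\to\A^n_R$ be a morphism, with Jacobian matrix
$G=(\partial\psi/\partial\tau)(w_0)$. Assume that $GK=q\cdot\Id$ for
some matrix $K$ over $R$.

Then for every $b\in R^n$ with $b\equiv\psi(w_0)\pmod{q^3}$, there is a
$w\in W(R)$ such that $\psi(w)=b$ and $w\equiv w_0\pmod{q^2}$. If $K$ is
invertible, $w$ is unique.
\end{lemma}

\pf The components of $\tau$ generate the ideal of $w_0$, so
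$\psi\equiv\psi(w_0)+G\tau$ modulo $(\tau)^2$. Let $W'$ be the pullback
of $W$ under the map $\A^n_R\to\A^n_R$, $v\mapsto q^2Kv$. Then
$v:W'\to\A^n_R$ is \'etale, and is an isomorphism modulo $q$. On $W'$
we have
$$\psi-b=q^3(c+v+qQ),\qquad c\in R^n,\quad Q\in\cO(W')^n.$$
Let $E\subset W'$ be the zero scheme of $c+v+qQ$. The Jacobian
determinant of these equations with respect to $v$ is $1$ modulo $q$.
Inverting it gives an affine open subscheme of $E$ which is \'etale
over $R$, contains every $R$-point of $E$, and reduces to $\Spec R/qR$
modulo $q$. Hence $E$ has exactly one $R$-point. Its image in $W$ is a
solution $w$.

If $K$ is invertible, then every $w\equiv w_0\pmod{q^2}$ lifts to
$W'(R)$. Since $q$ is a non-zero-divisor, $\psi(w)=b$ forces the lift to
lie in $E$. \epf

For the second lemma, let $C$, $\cX$, $\cU$, $F$ be as in Theorem
\ref{rel}. Let $\Spec A$ be an affine $S$-scheme, and let $D\subset C_A$
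be a closed subscheme which is finite over $A$ and contains the set
$F_A$. Assume that $D$ is defined by one equation $q$ in an affine
neighborhood $\Spec B$. Let $R$ be the henselization of $B$ along $D$.

\begin{lemma}\label{glue}
Restriction is an equivalence between the following groupoids:

(a) the $f\in M(A)$ whose support lies in the set $D$;

(b) the $C$-morphisms $\Spec R\to\cX$ which send $\Spec R[1/q]$ into
$\cU$.
\end{lemma}

\pf The ring $R$ is the filtered colimit of the \'etale $B$-algebras
$E$ with $E/qE=B/qB$. Since $\cX\to C$ is locally of finite
presentation, the groupoid (b) is the colimit of the corresponding
groupoids for the rings $E$. So we may replace $\Spec R$ by
$V=\Spec E$.

Put $V^\circ=C_A\setminus D$. Then $V\sqcup V^\circ\to C_A$ is an
\'etale covering. A scheme over $V^\circ$ has a $C$-morphism to $\cU$,
unique up to unique isomorphism. Moreover, every fiber power of $V$
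over $C_A$ is the union of two open subsets, namely the diagonal and
the preimage of $V^\circ$.

Given a map $V\to\cX$ as in (b), take the map $V^\circ\to\cU$ on the
other piece of the covering. The identity on the diagonal, together
with the unique isomorphisms over $V^\circ$, is a descent datum, and it
is the only one. In the same way, an isomorphism over $V$ extends
uniquely to an isomorphism of descent data. The lemma follows by
\'etale descent. \epf

\section{Proof of Theorem \ref{rel}}

The proof has six steps. In Steps 1--3 we construct schemes $Z$ of
finite type with maps to $M$. In Steps 4 and 5 we show that these maps
are formally smooth and jointly surjective. Step 6 treats the diagonal
of $M$.

\head{Step 1: A generic projection.}
Fix an affine open $C_0\subset C$ lying over an affine open
$S_0\subset S$. Consider a smooth morphism $\pi:X\to\cX$, where $X$ is
an affine scheme lying over $C_0$. Let $\Gamma=X\times_\cX X$, with
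projections $p_1,p_2$ and unit section $\epsilon$. Let $\omega$ be the
pullback under $\epsilon$ of the relative cotangent sheaf of $p_1$. It
is a vector bundle on $X$, and it carries an $\cO_C$-linear derivation
$$\partial:\cO_X\to\omega,\qquad \partial w=\epsilon^*d(p_2^*w).$$
The open set $U=\pi^{-1}(\cU)$ is smooth over $C$, and over it
$\Gamma$ is $U\times_CU$. So on $U$ the map $\partial$ is the universal
derivation $\cO_U\to\Omega_{U/C}$.

Start with such a morphism $X_0\to\cX$ for which the bundle $\omega_0$
is free, of rank $n_0$. Any quasi-compact subset of $\cX\times_CC_0$
lies in the image of such an $X_0$. To see this, take a finite disjoint
union of small affine opens of an atlas, and multiply them by affine
spaces to make the ranks equal.

Choose generators $z_1,\dots,z_L$ of the $\cO(C_0)$-algebra $\cO(X_0)$.
Let $\fa\subset\cO(X_0)$ be the ideal of the preimage of $\cX'$, and
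choose generators $\alpha_1,\dots,\alpha_r$ of $\fa$. Set
$$X=X_0\times\A^{n_0L}\times\A^r,$$
with coordinates $a_{ij}$ and $b_\nu$ on the last two factors. The
bundle $\omega$ of $X\to\cX$ is free of rank $n=n_0+n_0L+r$. Let
$x=(x_1,\dots,x_n)$ consist of the functions $\sum_ja_{ij}z_j$
($1\le i\le n_0$), followed by all the $a_{ij}$ and $b_\nu$. In a
suitable basis of $\omega$, the determinant of
$\partial x_1,\dots,\partial x_n$ is
$$\Delta=\det\Big(\sum_ja_{ij}\,\partial z_j\Big)_{1\le i\le n_0}.$$
Put $g_0=\Delta\cdot\sum_\nu b_\nu\alpha_\nu$. The open set
$\{g_0\ne0\}$ lies in $U$, and $x:X\to\A^n_{C_0}$ is \'etale on it.

View $g_0$ as a polynomial in $(a,b)$, with coefficients
$g_\mu\in\cO(X_0)$. At a point of $X_0$ over $\cU$, the $\partial z_j$
span the fiber of $\omega_0$, and some $\alpha_\nu$ is non-zero. So the
$g_\mu$ do not all vanish at such a point. Hence there is an integer
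$c\ge1$ such that
\begin{equation}\label{null}
\fa^c\subset(g_\mu)_\mu .
\end{equation}

\head{Step 2: Equations and vector fields.}
Extend $x$ to a system of generators $(x,y)$ of $\cO(X)$, where
$y=(y_1,\dots,y_l)$. Write $\cO(X)=\Lambda/I$, with
$\Lambda=\cO(C_0)[x,y]$.

\begin{lemma}\label{pres}
There are a power $g=g_0^e$ with $e\ge1$, a lift $\tilde g\in\Lambda$
of $g$, and elements $\varphi=(\varphi_1,\dots,\varphi_l)$ of $I$, such
that
$$\partial\varphi/\partial y\equiv\tilde g\cdot\Id\pmod I,
\qquad \tilde g^{\,2}I\subset(\varphi_1,\dots,\varphi_l).$$
\end{lemma}

\pf Since $x$ is \'etale where $g_0\neq0$, differentiation in $y$
identifies $(I/I^2)[1/g_0]$ with $\cO(X)[1/g_0]^l$. Let $g_1\in\Lambda$
lift $g_0$. Clearing denominators, we find
$\varphi^0_1,\dots,\varphi^0_l\in I$ and $i\ge1$ such that
$\partial\varphi^0/\partial y\equiv g_1^i\cdot\Id\pmod I$.

These elements generate $(I/I^2)[1/g_0]$, so the finite module
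$(I/(\varphi^0))[1/g_1]$ is equal to its product with $I$. By
Nakayama's lemma, there are $j\ge0$ and $\lambda\in g_1^j+I$ with
$\lambda I\subset(\varphi^0)$. Take $\varphi=\lambda\varphi^0$,
$\tilde g=\lambda g_1^i$, and $e=i+j$. \epf

Since $\Delta$ divides $g$, Cramer's rule gives
$\eta_1,\dots,\eta_n\in\Hom(\omega,\cO_X)$ with
\begin{equation}\label{fields}
\big(\eta_i(\partial x_j)\big)_{i,j}=g\cdot\Id .
\end{equation}
These are vector fields along the fibers of $\pi:X\to\cX$.

\head{Step 3: The charts.}
Fix $N\ge0$. The relative effective Cartier divisors on $C_0/S_0$ which
are finite of degree $N$ form an open subscheme of the Hilbert scheme
of $N$ points. It is of finite type over $S_0$. Cover it by finitely
many affine opens $H$ with the following two properties:
\begin{itemize}
\item the universal divisor $D$ over $H$ is defined by one equation $q$
in an affine neighborhood $\Spec B\subset C_0\times_{S_0}H$;
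\item $B/qB$ is a free $\cO(H)$-module.
\end{itemize}
This is possible because $D$ is finite over the base, and an invertible
module over a semi-local ring is free.

Fix one such $H$. Choose an $\cO(H)$-submodule $P_1\subset B$ which maps
isomorphically onto $B/qB$, and put $P_j=P_1+qP_1+\dots+q^{j-1}P_1$.
(For $C_0=\A^1$, think of the polynomials of degree less than $jN$.)
For $h\in H(A)$, let $D_h\subset C_A$ be the corresponding divisor, and
let $R_h$ be the henselization of $C_{0,A}$ along $D_h$. Then $q$ is a
non-zero-divisor in $R_h$, and
\begin{equation}\label{division}
R_h=(P_j\otimes A)\oplus q^jR_h .
\end{equation}

Let $Z(A)$ be the set of pairs $(h,\gamma)$, where $h\in H(A)$ and
$\gamma:\Spec R_h\to X$ is a $C_0$-morphism, such that:
\begin{itemize}
\item[(Z1)] $g(\gamma)\in qR_h^\times$;
\item[(Z2)] $x(\gamma)\in(P_3\otimes A)^n$;
\item[(Z3)] the set $F_A$ is contained in $D_h$.
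\end{itemize}

\begin{lemma}\label{chart}
The functor $Z$ is representable by a scheme of finite type over $S$.
\end{lemma}

\pf We first ignore (Z3). Fix $h\in H(A)$ and write $R=R_h$. Given
$\gamma$ satisfying (Z1) and (Z2), let $\bar x=x(\gamma)$, and let
$\bar y\in(P_2\otimes A)^l$ be the remainder of $y(\gamma)$ modulo
$q^2$. Then
\begin{equation}\label{system}
I(\bar x,\bar y)\subset q^2R,\qquad
\tilde g(\bar x,\bar y)\in qR^\times,\qquad
\varphi(\bar x,\bar y)\in q^3R^l .
\end{equation}
The first two conditions are clear. The third follows from Taylor's
formula, because $\partial\varphi/\partial y$ is divisible by $q$ at
$\gamma$.

Conversely, suppose that $\bar x\in(P_3\otimes A)^n$ and
$\bar y\in(P_2\otimes A)^l$ satisfy (\ref{system}). By Lemma \ref{pres}
and the first two conditions, the matrix
$(\partial\varphi/\partial y)(\bar x,\bar y)$ is $q$ times an
invertible matrix. Apply Lemma \ref{newton} with $W=\A^l_R$,
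$\tau=y-\bar y$, and $\psi=\varphi(\bar x,\cdot)$. We get a unique
$\hat y\equiv\bar y\pmod{q^2}$ with $\varphi(\bar x,\hat y)=0$. The
element $\tilde g(\bar x,\hat y)$ lies in $qR^\times$, so it is a
non-zero-divisor. Since $\tilde g^{\,2}I\subset(\varphi)$, we conclude
that $I(\bar x,\hat y)=0$.

Thus the maps $\gamma$ satisfying (Z1) and (Z2) correspond bijectively,
and functorially in $A$, to the solutions of (\ref{system}). The pairs
$(\bar x,\bar y)$ form an affine space over $H$. By (\ref{division}),
divisibility by a power of $q$ is a closed condition on it. Once
$\tilde g(\bar x,\bar y)=qu$, the element $u$ is a unit if and only if
its image in $R/qR$ has invertible norm in $A$. So (Z1) and (Z2) define
an affine scheme $\Spec A_0$ of finite type over $H$.

It remains to see that (Z3) is an open condition. Let $(h,\gamma)$ be
the universal pair over $A_0$. By (Z1), $\gamma$ sends
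$\Spec R_h[1/q]$ into $U$, so this scheme lies over $C\setminus F$. By
flatness, every generization of a point of $D_h$ is in the image of
$\Spec R_h$. Therefore the closed subset $F_{A_0}\cap D_h$ of the
Noetherian space $F_{A_0}$ is stable under generization, and hence is
open. Its complement $F_{A_0}\setminus D_h$ is closed, and so has closed
image in $\Spec A_0$. The scheme $Z$ is the complement of that image.
\epf

Applying Lemma \ref{glue} to $\pi\circ\gamma$, we obtain a morphism
$$\Phi:Z\to M.$$
We call it a {\it chart}. It depends on $C_0$, $X_0$, $N$, $H$, and the
auxiliary choices above.

\head{Step 4: Smoothness of the charts.}

\begin{lemma}\label{smooth}
Let $A'\to A$ be a surjection with square-zero kernel $J$. Suppose given
$(h,\gamma)\in Z(A)$, $f'\in M(A')$, and an isomorphism
$\Phi(h,\gamma)\cong f'|_A$. Then $(h,\gamma)$ lifts to a point of
$Z(A')$ whose image under $\Phi$ is isomorphic to $f'$, by an
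isomorphism extending the given one.
\end{lemma}

\pf Let $R'$ be the henselization of $C_{0,A'}$ along $D_h$. It is flat
over $A'$, and $R'/JR'=R_h$. Since $\pi$ is smooth, $\gamma$ lifts to a
map $\gamma':\Spec R'\to X$ with an isomorphism
$\pi\circ\gamma'\cong f'|_{R'}$ extending the given one.

We first lift the divisor. Put $g'=g(\gamma')$. Modulo $J$,
multiplication by $g'$ on $R'$ is injective, and its cokernel is free
of rank $N$ over $A$. By the local criterion of flatness, $g'$ is a
non-zero-divisor and $R'/g'R'$ is free of rank $N$ over $A'$. The map
$\cO(C_{0,A'})\to R'/g'R'$ is surjective, since it is so modulo $J$.
It therefore defines an $A'$-point $h'$ of the Hilbert scheme. This
point extends $h$, so it lies in the open set $H$. Now $R'=R_{h'}$, and
both $R'/g'R'$ and $R'/qR'$ are the ring of functions on $D_{h'}$. Hence
$g'=qu$ for a unit $u\in R'$.

Next we arrange (Z2). Using (\ref{division}), write
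$$x(\gamma')=\bar x+q^3\xi,\qquad \bar x\in(P_3\otimes A')^n.$$
Since $\gamma$ satisfies (Z2), all the $\xi_i$ lie in $JR'$. Consider
$$\theta=-q^2u^{-1}\sum_i\xi_i\,\gamma'^*\eta_i
\;\in\;\Hom(\gamma'^*\omega,JR').$$
The points $\rho\in\Gamma(R')$ with $p_1(\rho)=\gamma'$ and
$\rho\equiv\epsilon(\gamma')\pmod J$ are classified by this Hom group.
Let $\rho$ correspond to $\theta$, and put $\gamma''=p_2(\rho)$. Then
$$w(\gamma'')=w(\gamma')+\theta(\partial w)\qquad
\mbox{for all } w\in\cO(X).$$
By (\ref{fields}), $x(\gamma'')=\bar x$. Also
$g(\gamma'')\equiv qu\pmod{q^2}$. Condition (Z3) is unaffected by
nilpotents, so $(h',\gamma'')\in Z(A')$.

The point $\rho$ is an isomorphism
$\pi\circ\gamma'\cong\pi\circ\gamma''$ which is the identity modulo $J$.
The support of $f'$ lies in the set $D_{h'}$. So Lemma \ref{glue} gives
the required isomorphism $\Phi(h',\gamma'')\cong f'$. \epf

\head{Step 5: Surjectivity and boundedness.}

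\begin{lemma}\label{cover}
Let $\kappa$ be an algebraically closed field and $f\in M(\kappa)$.
Suppose that $|f|$ lies over $C_0$, that $\Spec\kappa$ maps to $S_0$,
and that $f(|f|)$ lies in the image of $X_0$. Then $f$ is isomorphic to
the image of a $\kappa$-point of one of the charts attached to $C_0$
and $X_0$, with $N\le ce\cdot\deg f$.
\end{lemma}

\pf Let $R$ be the henselization of $C_{0,\kappa}$ along $|f|$. It is a
finite product of strictly henselian Cohen--Macaulay local rings of
dimension one. (If $|f|$ is empty, then $R=0$ and we take $N=0$.) By
smoothness, $f|_R$ lifts to a map $\gamma_0:\Spec R\to X_0$.

For a minimal prime $\fp$ of $R$, let $m_\fp$ be the length of $R_\fp$.
Let $v_\fp$ be the order function of the normalization of $R/\fp$,
which is a discrete valuation ring with residue field $\kappa$. For a
non-zero-divisor $w\in R$ we have the standard formulas
$$\dim_\kappa R/wR=\sum_\fp m_\fp v_\fp(w),\qquad
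\deg f=\sum_\fp m_\fp v_\fp(\fa R).$$

Extend $\gamma_0$ to $\gamma:\Spec R\to X$ by giving the coordinates
$(a,b)$ constant values in $\kappa$. For a general choice of these
values, the leading terms of the $g_\mu(\gamma_0)$ do not cancel in
$g_0(\gamma)$ on any branch. By (\ref{null}), we then have
$$v_\fp(g_0(\gamma))=\min_\mu v_\fp(g_\mu(\gamma_0))
\le c\,v_\fp(\fa R)<\infty\qquad\mbox{for all }\fp.$$
So $g(\gamma)$ is a non-zero-divisor, and it lies in $\fa R$. It
therefore defines a Cartier divisor on $C_{0,\kappa}$ whose underlying
set is $|f|$, and whose degree $N$ is at most $ce\cdot\deg f$. This
divisor is $D_h$ for a point $h\in H(\kappa)$ of one of the open sets
$H$, and $R=R_h$. Conditions (Z1) and (Z3) hold for $(h,\gamma)$.

It remains to move $\gamma$ so that (Z2) holds. Let $\Gamma_\gamma$ be
the pullback of $p_1:\Gamma\to X$ under $\gamma$. It is a smooth
algebraic space of relative dimension $n$ over $R$, with the section
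$\epsilon(\gamma)$. Since $R$ is a product of strictly henselian local
rings, this section lifts to a section $w_0$ of an affine scheme $W$
\'etale over $\Gamma_\gamma$. After shrinking $W$, we can choose an
\'etale map $\tau:W\to\A^n_R$ with $\tau^{-1}(0)=w_0$.

Let $\psi=x\circ p_2:W\to\A^n_R$. The cotangent module of $W/R$ along
$w_0$ is $\gamma^*\omega$, and in it $d\psi_j=\partial x_j$. By
(\ref{fields}) and (Z1), the Jacobian matrix $G$ of $\psi$ at $w_0$
satisfies $GK=q\cdot\Id$ for some $K$. Let $\bar x\in(P_3\otimes\kappa)^n$
be the remainder of $x(\gamma)=\psi(w_0)$ modulo $q^3$. Lemma
\ref{newton} gives $w\in W(R)$ with $\psi(w)=\bar x$ and
$w\equiv w_0\pmod{q^2}$.

Put $\gamma''=p_2(w)$. Then $x(\gamma'')=\bar x$ and
$\gamma''\equiv\gamma\pmod{q^2}$, so $(h,\gamma'')\in Z(\kappa)$. The
point $w$ gives an isomorphism
$\pi\circ\gamma''\cong\pi\circ\gamma\cong f|_R$. By Lemma \ref{glue},
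$\Phi(h,\gamma'')\cong f$. \epf

Since $C$ is quasi-projective over $S$, any finite subset of a fiber
lies in some $C_0$. So every geometric point of $M$ lifts to a chart.

Now suppose that $\cX$ is quasi-compact, and fix $d\ge1$. The fiber
power $C^d$ over $S$ is covered by finitely many open sets of the form
$C_0^d$. We may assume that the corresponding $S_0$ cover $S$. For each
of these $C_0$, choose an $X_0$ mapping onto $\cX\times_CC_0$. If
$\deg f\le d$, then $|f|$ has at most $d$ points, so Lemma \ref{cover}
applies with one of these pairs $(C_0,X_0)$. For each pair only finitely
many $N$ and $H$ occur. Thus {\it finitely many charts cover all
geometric points of degree at most $d$.}

\head{Step 6: The diagonal.}
The functor $M$ is an fppf stack, because $\cX$ is one and finiteness
is an fppf local property. It commutes with filtered colimits of rings.
Indeed, $C_A$ is quasi-compact and separated, $\cX\to C$ is locally of
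finite presentation, and finiteness of the finitely presented scheme
$|f|$ descends to a finite stage [EGA, 8.10.5].

Say that a morphism of algebraic stacks has {\it level} $0$ if it is an
isomorphism, level $1$ if it is a monomorphism, and level $2$ if it is
representable by algebraic spaces. Every morphism has level $3$. The
diagonal of a morphism of level $j>0$ has level $j-1$, and is locally
of finite type. We prove part (i), for all $S$ and $C$ at once, by
induction on the level of $\cX\to C$. In level $0$ we have $M=S$.

Suppose that $\cX\to C$ has level $j>0$, and let $f_1,f_2\in M(A)$. We
claim that the functor of isomorphisms from $f_1$ to $f_2$ is an
algebraic space over $A$. The question is local on $\Spec A$, and $M$
commutes with filtered colimits, so we may assume that $A$ is
Noetherian. Let
$$\cX_1=\Isom(f_1,f_2)\longrightarrow C_A$$
be the pullback of the diagonal of $\cX\to C$. It has level $j-1$. It is
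an isomorphism over the complement of $F_1=|f_1|\cup|f_2|$, which is
finite over $A$. Let $\cU_1\subset\cX_1$ be the preimage of this
complement. Any section of $\cX_1$ over $C_T$ has support in $(F_1)_T$,
so its support is finite over $T$. Our functor is therefore the stack
$M$ attached to $(\cX_1,\cU_1)$. By induction it is an algebraic stack.
Being a sheaf of sets, it is an algebraic space. This proves the claim.

Thus the diagonal of $M$ is representable, and so is every chart
$\Phi:Z\to M$. The map $\Phi$ is locally of finite presentation, since
$Z$ and $M$ commute with filtered colimits. By Lemma \ref{smooth} it is
formally smooth, and hence smooth. By Step 5 the charts are jointly
surjective. This proves part (i). The image of a chart is a
quasi-compact open substack, so part (iii) also follows from Step 5.

For part (ii), let $f\in M(T)$. An automorphism of $f$ is a section of
the separated morphism $\Isom(f,f)\to C_T$. It agrees with the identity
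on a closed subscheme which contains $C_T\setminus|f|$. This open set
is schematically dense in each fiber, since the fibers have no embedded
points. By flatness it is schematically dense in $C_T$
[EGA, 11.10.10]. So the automorphism is trivial, and $M$ is an algebraic
space. The proof of Theorem \ref{rel} is complete.

\section{Proof of Theorem \ref{stab}}

The second assertion follows from the first by the theorem of Hall and
Rydh quoted in Section 1. To prove the first, we may extend the ground
field. So assume that $k$ is algebraically closed, and let
$y\in\cY(k)$. Its stabilizer $G$ is a separated group algebraic space
of finite type over $k$, hence an algebraic group [St, Tag 0B8F].

Let $(O,\fm)$ be the base of a miniversal formal deformation $\xi$ of
$y$. For $n\ge1$, put $O_n=O/\fm^{n+1}$, and let $\xi_n\in\cY(O_n)$ be
the restriction of $\xi$. Let $\Aut(O_n)$ be the affine group of
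automorphisms of the augmented algebra $O_n$. Let $G_n$ be the group of
pairs $(\alpha,\beta)$, where $\alpha\in\Aut(O_n)$ and $\beta$ is an
isomorphism $\alpha^*\xi_n\cong\xi_n$. Over $\Aut(O_n)$, it is the Weil
restriction of a separated algebraic space of finite type along a
finite flat morphism. So it is again separated and of finite type
[Ry, Section 3], and is an algebraic group.

Restriction to the closed point gives a homomorphism $G_n\to G$. It is
surjective on $k$-points. Indeed, changing the identification of the
closed fiber of $\xi$ with $y$ by an element of $G(k)$ gives another
miniversal deformation, and any two of these are isomorphic.

Let $K_n$ be the kernel of $G_n\to\Aut(O_n)$, and let $H_n\subset G(k)$
be the image of $K_n(k)$. This is a closed subgroup. It consists of the
automorphisms of $y$ which extend to $\xi_n$. The $H_n$ decrease, so
they stabilize. We claim that their intersection is trivial.

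Since the open point is dense, there is an arc $\gamma\in\cY(k[[t]])$
with closed fiber $y$ whose generic point maps to the open point. Let
$\sigma\in\bigcap_nH_n$. By versality, $\gamma$ modulo $t^{n+1}$ is a
pullback of $\xi_n$. So $\sigma$ extends to an automorphism of $\gamma$
modulo $t^{n+1}$, for every $n$. On the other hand, $\Aut(\gamma)$ is
separated and of finite type over $k[[t]]$, with trivial generic fiber.
The complement of its unit section is therefore a quasi-compact open
subspace on which $t$ is nilpotent. This complement has no points over
$k[t]/t^{n+1}$ for large $n$. Hence $\sigma=1$, as claimed.

So $H_n$ is trivial for large $n$, and $G_{\rm red}$ is a quotient of
$(G_n)_{\rm red}/(K_n)_{\rm red}$. The latter group is finite over
$\Aut(O_n)$, so it is affine. Therefore $G_{\rm red}$ and $G$ are
affine. \epf

\section{Examples}

In these examples $C$ is a smooth curve over $k$. Each of them is
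computed with Lemma \ref{glue}: over a strictly henselian base, a map
to $[X/\Gamma]$ is given by a point of $X(R)$ up to $\Gamma(R)$, where
$R$ is the henselization along the support.

\head{Example 1.}
Let $G=\Gm\ltimes\mathbb G_a$ act on $X=\A^2$ by
$(u,z)\mapsto(au,\,z+bu)$. The action on $U=\{u\ne0\}$ is free and
transitive, so $\cY=[X/G]$ is pointy. A map is given by a pair
$(u,z)\in R^2$, where $u$ is an equation of the support $D$. Two pairs
are equivalent exactly when they have the same $D$ and the same
restriction $z|_D$. So $\Maps(C,\cY)$ classifies an effective divisor
$D$ together with a function on $D$. In degree one it is $C\times\A^1$.

\head{Example 2.}
Keep this notation, and assume that $k$ has characteristic zero. For
$j\in\Z$, let $\Gamma_j=X\times G$, mapping to $X\times X$ by
$$(u,z;a,b)\longmapsto\big((u,z),\,(au,\,z+j+bu)\big).$$
Over $U\times U$ each of these maps is an isomorphism. Gluing the
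$\Gamma_j$ along $U\times U$, we obtain a smooth groupoid $\Gamma$ on
$X$, in which composition adds the indices. For $i\ne j$, the equation
$(b-b')u=j-i$ shows that $\Gamma_i\times_{X\times X}\Gamma_j=U\times U$.
So $\Gamma$ is separated, but it is not quasi-compact.

Thus $\cY=[X/\Gamma]$ is a smooth, quasi-compact pointy stack with
separated diagonal, to which [HR] does not apply. The function $z|_D$
of Example 1 is now defined only up to adding a locally constant
integer. In degree one, $\Maps(C,\cY)$ is $C\times(\A^1/\Z)$. This
algebraic space is not quasi-separated, and is not a scheme.

\head{Example 3.}
Take two copies of the action groupoid of $\Gm$ on $\A^1$, indexed by
$\Z/2$, and glue them over $\A^1\setminus\{0\}$. With composition again
adding the indices, this is a smooth groupoid. Its quotient $\cY$ is a
pointy stack whose diagonal is not separated. A geometric point of
$\Maps(C,\cY)$ is an effective divisor. If the divisor has $r$ distinct
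points, its automorphism group is $(\Z/2)^r$. So the separatedness
hypothesis in Theorem \ref{main} cannot be omitted, although
$\Maps(C,\cY)$ is still an algebraic stack by Theorem \ref{rel}.

\end{document}
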